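# Parametric shortest paths, $d$ paths at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chillara, Gajjar and Raja recently proved that if the edge weights of an $n$-vertex directed acyclic graph are affine in $d$ parameters, then some set of $n^{O(d\log n)}$ paths contains a shortest $s$–$t$ path for every parameter value. We give a one-page proof from first principles. It is Gusfield's one-parameter recurrence, applied to $d$ paths at once. It needs no layering, auxiliary graphs or hyperplane arrangements, and it gives the better bound $(4n)^{d\lceil\log n\rceil}$. A small variation shows that the worst case for acyclic graphs is $2^{\Theta(d\log^2(n/d))}$ for all $d\le n/3$.

## 1. Introduction

Let $G$ be a directed graph on $n\ge2$ vertices, without loops or parallel edges, in which $t$ is reachable from $s$. Each edge $e$ has a weight
$$w_e(x)=a_{e,1}x_1+\dots+a_{e,d}x_d+a_{e,d+1},\qquad x\in\mathbb R^d,\quad d\ge 1 .$$
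The weight $w_P(x)$ of a path $P$ is the sum of its edge weights. Paths are simple, and a single vertex is a path with no edges. Logarithms are to base 2.

Call $x$ *feasible* if $G$ has no negative cycle at $x$. In a directed acyclic graph (DAG), every $x$ is feasible. A *cover* is a set of $s$–$t$ paths that contains a shortest $s$–$t$ path for every feasible $x$. Let $\mu(G)$ be the minimum size of a cover. This is $|\mathrm{MSPC}(G)|$ in the notation of [3].

### Known results

- For $d=1$, Gusfield [5] proved $\mu(G)\le n^{\log n+O(1)}$ by cutting a path at its middle vertex. See [4] for an account of this argument and of a similar one by Dean. Carstensen [2] proved a lower bound of $n^{\Omega(\log n)}$, which was refined in [7] and [4].
- For $d=2$, Gajjar and Radhakrishnan [4] proved the upper bound $n^{O(\log^2 n)}$.
- For fixed $d$, Barth, Funke and Proissl [1] proved the upper bound $n^{O_d(\log^d n)}$.
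- Chillara, Gajjar and Raja [3] proved $\mu(G)\le n^{O(d\log n)}$ for DAGs. Their explicit bound is $(n^{5d}+1)^{\log n}$. They extend the result to other graphs by a reduction.

To my knowledge, the proof in [3] is the only earlier proof of the last bound. It works with a layered graph and cuts $\mathbb R^d$ by up to $n^5$ hyperplanes that compare two-edge paths. It bounds the number of cells by the theorem on hyperplane arrangements. For each cell it builds a new weighted graph with half as many layers, maps shortest paths injectively into these graphs, and recurses.

### What is new

The main contribution is a simpler proof of the main theorem of [3], in the following slightly stronger form.

**Theorem 1.** *For every $G$ as above,*
$$\mu(G)\le(4n)^{d\lceil\log n\rceil}\le n^{d(\log n+5)} .$$

Like the earlier proofs, ours halves the path length $\log n$ times. But it does so in the original graph, with a single recurrence, and it never counts cells. Its only geometric lemma comes directly from the fact that $d+1$ vectors in $\mathbb R^d$ are linearly dependent.

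The leading constant in the exponent drops from 5 to 1, so the bound is the $d$-th power of Gusfield's. Graphs with cycles need no separate reduction. Undirected graphs, at parameter values where all weights are nonnegative, are included by replacing each edge with two opposite edges. Thus Theorem 1 contains Theorems 1–3 of [3].

Section 3 is not needed for Theorem 1. It uses the same recurrence to find the correct dependence on $d$ for DAGs.

### The idea

Cutting one path in the middle leaves two paths to count. For $d\ge2$ this can square the count, which is the obstacle to Gusfield's argument. We therefore count $d$-tuples of paths from the start. Cutting them gives $2d$ halves, but some $d$ of these halves determine a point at which all $2d$ are shortest. That point determines the other $d$ halves. So the number of paths to be counted never grows.

The midpoint cut is Gusfield's. Lemma 2 below is standard [6, §8.1], and we prove it by Radon's classical argument. Extreme points of cells were used in a related way by Weibel [8], to bound the face numbers of a Minkowski sum in terms of its partial sums. The new step is to strengthen the induction hypothesis to $d$-tuples of paths.

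## 2. Proof of Theorem 1

### A convex set for each path

To break ties, number the edges $e_1,e_2,\dots$ and put $\tau(P)=\sum_{e_i\in P}2^i$. Say that a path $P$ is *best at $x$* if it lexicographically minimizes the pair $(w_P(x),\tau(P))$ among all paths with the same start and end. This minimizer is unique.

Let $\mathcal S$ be the set of $s$–$t$ paths that are best at some feasible point. It is a cover, so it suffices to bound $|\mathcal S|$. Choose one such point for each member of $\mathcal S$, and let $X$ be the finite set of chosen points. For every path $P$ of $G$, with any endpoints, define the compact convex set
$$K(P)=\operatorname{conv}\{x\in X: P\text{ is best at }x\}.$$
Then $K(P)\neq\emptyset$ for $P\in\mathcal S$. We use two more properties.

**(A)** *If $Q$ is a subpath of $P$, then $K(P)\subseteq K(Q)$.*

This is the usual fact that subpaths of a best path are best. If $Q$ were beaten at some $x\in X$, replacing it in $P$ would give a walk that beats $P$ at $x$. Deleting any cycles from this walk increases neither $w$ nor $\tau$, so $P$ would not be best at $x$.

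**(B)** *Distinct paths with the same start and end have disjoint sets $K$.*

The points at which $P$ beats a given rival are described by one affine inequality, strict or weak, so they form a convex set. Hence $P$ is best at every point of $K(P)$, and best paths are unique.

### A lowest point is determined by $d$ sets

Order $\mathbb R^d$ lexicographically by $\prec$. Every nonempty compact set has a unique lowest point.

**Lemma 2.** *Let $K_1,\dots,K_m\subseteq\mathbb R^d$, where $m\ge d$, be compact convex sets with a common point. Their lowest common point $y$ is also the lowest common point of some $d$ of them.*

*Proof.* It suffices to show that if $m>d$, then some set can be dropped without changing the lowest common point. Translate so that $y=0$, and suppose that no set can be dropped. Then for each $i$ there is a point $z_i\prec0$ that lies in every $K_h$ with $h\ne i$. Since $m>d$, the $z_i$ are linearly dependent. So we can write
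$$z:=\sum_{i\in I}\alpha_iz_i=\sum_{j\in J}\alpha_jz_j,$$
where $I$ and $J$ are disjoint, $I\neq\emptyset$, and the coefficients are positive with total at most 1.

The first expression is a convex combination of $0$ and the $z_i$ with $i\in I$. Hence $z\in K_h$ for every $h\notin I$. Likewise, the second expression gives $z\in K_h$ for every $h\notin J$. So $z$ lies in all the sets. But the first expression also gives $z\prec0$, a contradiction. ∎

### The recurrence

Call a $d$-tuple of paths $(P_1,\dots,P_d)$ *compatible* if $K(P_1)\cap\dots\cap K(P_d)\ne\emptyset$. The paths may overlap or coincide.

Prescribe a start and an end for each of the $d$ paths, and count the compatible tuples in which every path has at most $\ell$ edges. Let $N(\ell)$ be the maximum of this count over all prescriptions. A path with at most one edge is determined by its endpoints, so $N(1)\le1$. We claim that
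$$N(2\ell)\le n^d\binom{2d}{d}N(\ell).\tag{1}$$

Fix the endpoints, and take a compatible $d$-tuple of paths with at most $2\ell$ edges each. Cut each path at a vertex into two *halves* with at most $\ell$ edges each. By (A), the sets $K$ of the $2d$ halves have a common point. Let $y$ be the lowest one. By Lemma 2, we can select $d$ halves whose sets already have $y$ as their lowest common point. Record the following.

1. **The $d$ cut vertices.** There are at most $n^d$ possibilities.
2. **The positions of the selected halves among the $2d$ halves.** There are $\binom{2d}{d}$ possibilities.
3. **The selected halves themselves.** They form a compatible $d$-tuple whose endpoints are fixed by items 1 and 2. So there are at most $N(\ell)$ possibilities.

The record determines the original tuple. Indeed, item 3 determines $y$, and item 1 determines the endpoints of all $2d$ halves. By (B), each half is the only path with its endpoints whose set contains $y$. This proves (1).

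Since $\binom{2d}{d}\le4^d$, induction gives $N(2^k)\le(4n)^{dk}$. Every $P\in\mathcal S$ has fewer than $n$ edges, and the tuple $(P,\dots,P)$ is compatible. Therefore
$$\mu(G)\le|\mathcal S|\le N\big(2^{\lceil\log n\rceil}\big)\le(4n)^{d\lceil\log n\rceil}.$$
The second inequality of Theorem 1 holds because $(\log n+2)(\log n+1)\le(\log n+5)\log n$ for $n\ge2$. ∎

## 3. The correct dependence on $d$ for DAGs

Let $\varphi(n,d)$ be the maximum of $\mu(G)$ over DAGs with at most $n$ vertices and $d$ parameters. The lower bound $n^{\Omega(d\log n)}$ in [3] uses a graph with $dn$ vertices. It shows that Theorem 1 is tight, up to the constant in the exponent, when $d\le n^{1-\varepsilon}$ for a fixed $\varepsilon>0$. Choosing the cut vertices more economically settles larger $d$ as well.

**Theorem 3.** *Let $1\le d\le n/3$ and $L=\lceil\log(n/d)\rceil$. Then*
$$\log\varphi(n,d)\le \tfrac d2\,(L^2+7L+2).$$
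*Moreover, $\varphi(n,d)=2^{\Theta(d\log^2(n/d))}$, with absolute implied constants.*

*Proof of the upper bound.* Number the vertices $0,1,2,\dots$ in topological order. Call a path starting at $u$ *$k$-short* if all its internal vertices are less than $u+2^k$. Define $M_k$ in the same way as $N(\ell)$, with "$k$-short" in place of "at most $\ell$ edges". A $0$-short path has no internal vertices, so $M_0\le1$.

Cut a $(k+1)$-short path from $u$ to $v$ at its first internal vertex that is at least $u+2^k$, or at $v$ if there is none. Both parts are $k$-short. Given $u$ and $v$, there are at most $2^k+1\le2^{k+1}$ possible cut vertices. The proof of (1) therefore gives
$$M_{k+1}\le2^{d(k+1)}\,4^d\,M_k,\qquad\text{and so}\qquad \log M_L\le d\sum_{k=0}^{L-1}(k+3)=\tfrac d2L(L+5).$$

Since $n\le d\,2^L$, the $d$ blocks $[\,j2^L,(j+1)2^L)$ with $0\le j<d$ contain all the vertices. Given $P\in\mathcal S$, record for each block the first vertex of $P$ in it, or the fact that $P$ misses it. There are at most $(2^L+1)^d\le2^{d(L+1)}$ such records.

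The first recorded vertex is $s$. Split $P$ into pieces, each running from a recorded vertex to the next one, with the last piece ending at $t$. There are at most $d$ pieces, and each is $L$-short. Pad the list to length $d$ with copies of the one-vertex path $t$.

The resulting tuple determines $P$, is compatible by (A), and has its endpoints fixed by the record. Hence $|\mathcal S|\le2^{d(L+1)}M_L$, which is the stated bound.

*Proof of the lower bound.* We use the series construction of [3] and the following theorem of Carstensen [2] (see also [7] and [4]):

> There is a constant $c>0$ such that, for every $r\ge3$, some one-parameter DAG with at most $r$ vertices has an $s$–$t$ distance function $f$ with $p\ge2^{c\log^2r}$ linear pieces of distinct slopes.

The theorem is usually stated for large $r$. A triangle gives two pieces, which handles the remaining $r$ after decreasing $c$.

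Take $r=\lfloor n/d\rfloor$, so that $r\ge3$ and $r\ge\sqrt{n/d}$. Join $d$ copies of this graph in series, identifying the sink of each copy with the source of the next. Let copy $i$ use the parameter $x_i$. The resulting DAG has at most $n$ vertices, and its distance function is $f(x_1)+\dots+f(x_d)$.

This function agrees with $p^d$ distinct affine functions, each on an open box. Finitely many hyperplanes cannot cover an open box. So for each of these affine functions, every cover contains a path with exactly that weight function. Thus
$$\log\varphi(n,d)\ge d\log p\ge\tfrac c4\,d\log^2(n/d).\qquad∎$$
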